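\documentclass[11pt,twoside, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\newtheorem*{intro1}{Theorem \ref{octa}}
\newtheorem*{intro2}{Theorem \ref{main}}
\newtheorem*{intro3}{Corollary \ref{groups}}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{The homotopy types of finite ample and conic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is known that a $(2n+2)$-conic simplicial complex is $n$-connected. We strengthen this in two ways. First, a $(2n+1)$-conic complex is $n$-connected if and only if its full subcomplexes which are octahedral $n$-spheres are null-homotopic. Second, we determine all the homotopy types of finite conic and ample complexes: a finite complex is homotopy equivalent to a finite $r$-conic complex, or to a finite $r$-ample one, if and only if it is $(\lfloor r/2\rfloor-1)$-connected. In particular every finitely presented group is the fundamental group of a finite $3$-ample complex. This answers a question of Farber.
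\end{abstract}

\maketitle

\section{Introduction}

Let $r\ge 1$. For a set $U$ of vertices of a simplicial complex $K$, write $K[U]$ for the full subcomplex spanned by $U$. The complex $K$ is \textit{$r$-conic} if each subcomplex with at most $r$ vertices lies in the closed star of a vertex. It is \textit{$r$-ample} if, whenever $|U|\le r$ and $L\leqslant K[U]$, some vertex $v\notin U$ satisfies $\lk_K(v)\cap K[U]=L$. Ampleness is the stronger condition. It was introduced by Even-Zohar, Farber and Mead \cite{EZFM}, while conicity is due to Barmak \cite{Bar}. This paper is about what these conditions say on the homotopy type of $K$.

The main theorem of \cite{Bar} states that $6^n$-conic complexes are $n$-connected ($5^n$ in the journal version). Later Barmak \cite{Bar2} reduced the bound to $2n+2$. For clique complexes results of this kind go back to Chudnovsky \cite{Chu}, Meshulam \cite{Mes} and Kahle \cite{Kah}. The weakest hypothesis known to us is the property $Q_n$ of Barmak and Farber \cite{BF}: $K$ is $n$-connected provided that each subcomplex with at most $2n+2$ vertices and fewer than $3^{n+1}$ simplices lies in a star. The number $2n+2$ cannot simply be lowered, since the \textit{octahedral sphere} $O_n=(S^0)^{*(n+1)}$ is $(2n+1)$-conic. Our first result shows that it is the only obstruction.

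\begin{intro1}
Let $n\ge 1$. Suppose that each subcomplex of $K$ with at most $2n+1$ vertices and fewer than $7\cdot 3^{n-1}$ simplices lies in the star of a vertex. Then $K$ is $(n-1)$-connected and $\pi_n(K)$ is generated (normally, if $n=1$) by the full subcomplexes isomorphic to $O_n$. Thus $K$ is $n$-connected if and only if all these subcomplexes are null-homotopic in $K$.
\end{intro1}

This applies to every $(2n+1)$-conic complex. It contains the theorems of \cite{Bar, Bar2, BF} just quoted, because $O_n$ has $2n+2$ vertices and $3^{n+1}-1$ simplices. The number $2n+1$ is best possible (Example \ref{sharp}).

One may still hope that conicity or ampleness have other homotopical consequences, at least for finite complexes. The $(2n+1)$-ample complexes of \cite{Bar} which are not $n$-connected are infinite, and Farber asks for a finite example in \cite[Section 2]{Far}. Our main result settles the matter by turning the connectivity theorem into a characterization.

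\begin{intro2}
Let $r\ge 1$ and let $X$ be a finite simplicial complex. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is $(\lfloor r/2\rfloor-1)$-connected.
\item[(ii)] $X$ is homotopy equivalent to a finite $r$-conic complex.
\item[(iii)] $X$ is homotopy equivalent to a finite $r$-ample complex.
\end{enumerate}
\end{intro2}

\begin{intro3}
For every $n\ge 0$ there is a finite $(2n+1)$-ample complex homotopy equivalent to $S^n$. Every finitely presented group is the fundamental group of a finite $3$-ample complex.
\end{intro3}

The difficulty in (i) $\Rightarrow$ (ii) is finiteness: each cone that we attach creates new subcomplexes which need a cone. In Section \ref{sets} we find a finite supply of singular simplices which is closed under the necessary conings. This rests on a strict contraction property of cocycles in clique complexes with at most $2n+1$ vertices. In Section \ref{finite} we assemble these simplices into a finite conic complex, and then correct its homotopy type in high degrees. The assembly requires a finite structure with an extension property (Proposition \ref{model}). This is an instance of the finite model problem for free amalgamation classes, which goes back to Cherlin \cite{Che} and has recently been solved in \cite{Fra}. We claim no novelty for that step, but we give a direct proof of the case we need. In Section \ref{ample} we pass from conic to ample complexes.

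\section{Octahedra and connectivity}

We use freely standard facts from homotopy theory \cite{Hat}, from the theory of simplicial sets \cite{GJ, May} and from PL topology. Complexes and simplicial sets are identified with their realizations when convenient. A space is $(-1)$-connected if it is non-empty. A map is $m$-connected if it induces isomorphisms on $\pi_i$ for $i<m$ and an epimorphism on $\pi_m$. We will use several times that if the link of a simplex is a cone, then deleting this simplex and its cofaces is a collapse.

Let $e(L)$ be the number of simplices of $L$, the empty simplex included. We say that $K$ is \textit{$(r,s)$-conic} if each subcomplex $L$ with at most $r$ vertices and $e(L)\le s$ lies in the star of a vertex. Taking $L=\emptyset$, this implies $K\neq\emptyset$ when $r\ge 0$ and $s\ge 1$. For a finite set $U$ of vertices, let $\st(U)$ be the subcomplex of those $\sigma\in K$ such that $\sigma\cup\tau\in K$ for all $\tau\in K[U]$. The following observation is taken from the arguments of \cite{Bar2, BF}.

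\begin{lema}\label{star}
If $K$ is $(r,s)$-conic, then $\st(U)$ is $(r-|U|,\,s/e(K[U]))$-conic.
\end{lema}
\begin{proof}
Let $L\leqslant \st(U)$ satisfy the two bounds. The sets $\sigma\cup\tau$, with $\sigma\in L$ and $\tau\in K[U]$ possibly empty, form a subcomplex $L'\leqslant K$ with at most $r$ vertices and $e(L')\le s$. It lies in the star of a vertex $w$. Then $w\in\st(U)$, and $L$ lies in the star of $w$ in $\st(U)$.
\end{proof}

The next proof removes bad simplices from a ball one at a time, a technique used for instance in \cite{ST, HV}.

\begin{teo}\label{octa}
Let $n\ge 1$ and let $K$ be $(2n+1,7\cdot 3^{n-1})$-conic. Then $K$ is $(n-1)$-connected and $\pi_n(K)$ is generated (normally, if $n=1$) by the full subcomplexes isomorphic to $O_n$. Thus $K$ is $n$-connected if and only if all these subcomplexes are null-homotopic in $K$.
\end{teo}
\begin{proof}
Let $K^+$ be obtained from $K$ by attaching an $(n+1)$-cell along each full subcomplex isomorphic to $O_n$. It suffices to show that $K^+$ is $n$-connected, and we prove this for all $n\ge 0$ by induction. For $n=0$, $K$ is non-empty and any two vertices are joined by a $1$-cell of $K^+$.

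Let $n\ge 1$. In a $(2m+2,3^{m+1})$-conic complex every copy of $O_m$ lies in a star. So the induction hypothesis gives
\begin{equation}\label{Q}
\textrm{for } -1\le m<n, \textrm{ every } (2m+2,3^{m+1})\textrm{-conic complex is } m\textrm{-connected.}
\end{equation}
In particular $K$ and $K^+$ are $(n-1)$-connected.

\medskip
\textbf{Bad simplices.}
Let $T$ be a combinatorial $(n+1)$-ball and let $\varphi:V_T\to V_K$ be a map between the vertex sets which is simplicial on $\partial T$. Call $\rho\in T$ \textit{bad} if $\varphi(\rho)$ is a non-empty union of minimal non-faces of $K$. Bad simplices are interior and have positive dimension. A simplex without bad faces is mapped to a simplex of $K$.

Let $\rho$ be a bad simplex of maximum dimension $p$, and let $U=\varphi(\rho)$. Then $\varphi$ maps the $(n-p)$-sphere $\lk_T(\rho)$ simplicially into $\st(U)$. Otherwise there are $\sigma\in\lk_T(\rho)$ and $\tau\in K[U]$ such that $\varphi(\sigma)\cup\tau$ contains a minimal non-face $\mu$. This $\mu$ meets $\varphi(\sigma)$, and $\rho\cup\{x\in\sigma \mid \varphi(x)\in\mu\}$ is a larger bad simplex. Note also that no $u\in U$ is a vertex of $\st(U)$, since $u$ belongs to a minimal non-face contained in $U$.

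Suppose $p\ge 2$. Then $|U|\le p+1$ and $e(K[U])\le 2^{p+1}-1\le 7\cdot 3^{p-2}$. By Lemma \ref{star}, $\st(U)$ is $(2n-p,3^{n-p+1})$-conic, so it is $(n-p)$-connected by (\ref{Q}). By relative simplicial approximation \cite{Zee}, the restriction of $\varphi$ to $\lk_T(\rho)$ extends to a simplicial map $B\to\st(U)$, also called $\varphi$, where $B$ is a combinatorial ball with boundary $\lk_T(\rho)$. After some interior stellar subdivisions we may assume that the boundary is full in $B$. Replace $\rho*\lk_T(\rho)$ by $\partial\rho*B$ in $T$. This removes $\rho$ and does not alter $\partial T$.

No new bad simplex appears. Indeed, suppose that $\rho'\cup\sigma$ is bad, with $\rho'\subsetneq\rho$ and $\emptyset\ne\sigma\in B$. Then $U\cup\varphi(\sigma)$ contains a minimal non-face $\mu$ which meets $\varphi(\sigma)$. So $\mu\not\subseteq U$ and $\mu\cap U$ is a face of $K[U]$. Since $\mu\smallsetminus U\in\st(U)$, we get $\mu\in K$, a contradiction. Repeating the operation, we can remove all the bad simplices of dimension at least $2$ without creating bad edges.

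\medskip
\textbf{Simplicial images of $O_n$.}
We claim that every simplicial map $\psi:O_n\to K$ is null-homotopic in $K^+$. Suppose that some antipodal pair $x,y$ is sent to a vertex or an edge of $K$. The ball $T=xy*O_{n-1}$ has boundary $O_n$, and its only interior edge $xy$ is not bad. The previous step then removes all the bad simplices, so $\psi$ is null-homotopic in $K$. Otherwise every antipodal pair is sent to a non-face. Then $\psi$ is injective, because two different vertices of $O_n$ are either antipodal or each is adjacent to the antipode of the other. Its image is a full subcomplex, and it bounds a cell of $K^+$.

\medskip
\textbf{Bad edges.}
Any map $S^n\to K^+$ is homotopic to a simplicial map from a combinatorial sphere to $K$. Let $T$ be the cone over this sphere, send the apex to any vertex, and remove the bad simplices of dimension at least $2$. Now no simplex contains two bad edges, as their union would be bad. Therefore $T$ is obtained from a subcomplex containing $\partial T$, on which $\varphi$ is simplicial, by attaching one cell $\rho*\lk_T(\rho)$ along $\partial\rho*\lk_T(\rho)$ for each bad edge $\rho$. We have to extend $\varphi$ over these cells.

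Let $\varphi(\rho)=\{u,v\}$ and $S=\st(\{u,v\})$. On $\partial\rho*\lk_T(\rho)$ the map $\varphi$ is the suspension of a map $\lk_T(\rho)\to S$, followed by the inclusion $\Sigma S=\partial(uv)*S\hookrightarrow K$. By Lemma \ref{star}, $S$ is $(2n-1,7\cdot 3^{n-2})$-conic. By induction $\lk_T(\rho)\to S$ is null-homotopic in the space $S^+$ obtained by attaching $n$-cells along the full copies of $O_{n-1}$. By the claim above, $\Sigma S\hookrightarrow K$ extends to a map $\Sigma S^+\to K^+$. Hence $\varphi$ extends over the cell, with values in $K^+$.
\end{proof}

\begin{ej}\label{sharp}
The join of a $5$-cycle and $n-1$ copies of $S^0$ is $2n$-conic, by the remark on joins in \cite[Section 2]{Bar}. It is an $n$-sphere which contains no copy of $O_n$. So $2n+1$ cannot be replaced by $2n$ in Theorem \ref{octa}.

On the other hand, take a simplex $v_1v_2\ldots v_{2n+2}$ and add, for each $i$, a cone with apex $u_i$ over the facet opposite to $v_i$. This complex is $(2n+1)$-conic and has no full copy of $O_n$, so Theorem \ref{octa} shows that it is $n$-connected. It does not satisfy $Q_n$, since no star contains all the $u_i$.
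\end{ej}

\section{Labellings and conic simplicial sets}\label{sets}

A \textit{locally ordered complex} is a simplicial complex with a linear order on each simplex, compatible with passing to faces. We regard it as a simplicial set in the usual way. Let $Z$ be a simplicial set. A \textit{$Z$-complex} is a finite locally ordered complex $A$ together with a map of simplicial sets $f_A:A\to Z$. In other words, each $p$-simplex of $A$ is labelled by an element of $Z_p$, compatibly with faces. Subcomplexes inherit orders and labels. We say that $Z$ has \textit{finite type} if every $Z_p$ is finite, and that it is \textit{finite} if it has finitely many non-degenerate simplices.

We will use simplicial approximation in the following form, which is a consequence of Kan's theorem that $Z\to \mathrm{Ex}^\infty Z$ is a weak equivalence to a Kan complex \cite[III.4]{GJ}. Given a map of simplicial sets $Y\to Z$, any compatible pair of continuous maps $S^{q-1}\to Y$, $D^q\to Z$ is homotopic, through compatible pairs, to a pair of maps of simplicial sets $\partial D\to Y$, $D\to Z$. Here $D$ is an iterated barycentric subdivision of $\Delta^q$.

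Let $a:T\to A$ be an order preserving simplicial map of finite locally ordered complexes. Its \textit{cylinder} $M(a)$ is the union of $A$ and the simplices
$$\rho\cup\{b(\sigma_1),\ldots,b(\sigma_t)\},\qquad \sigma_1\subsetneq\ldots\subsetneq\sigma_t \textrm{ in } T,\quad \rho\subseteq a(\sigma_1),$$
ordered as written, where the $b(\sigma)$ are new vertices. It contains the barycentric subdivision $T'$. It collapses to $A$: if we delete the vertices $b(\sigma)$ by increasing dimension of $\sigma$, the link at each step is a cone. The rule $b(\sigma)\mapsto a(\max\sigma)$ defines an order preserving retraction $\lambda:M(a)\to A$. For $a=1_T$ we write $M(T)$, and then $\lambda|_{T'}$ is the last vertex map, a homotopy equivalence.

\begin{lema}\label{cells}
Let $A$ be a $Z$-complex, let $X$ be obtained from $A$ by attaching finitely many cells, and let $F:X\to Z$ be a continuous extension of $f_A$. Then $A$ is a full subcomplex of a $Z$-complex $\widetilde A$ such that:
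\begin{enumerate}
\item[(a)] There is a homotopy equivalence $h:\widetilde A\to X$ with $Fh\simeq f_{\widetilde A}$.
\item[(b)] $\widetilde A$ is obtained from $A$ by a sequence of elementary expansions and additions of single simplices, the latter having the dimensions of the attached cells.
\item[(c)] If $A$ is a clique complex, so is $\widetilde A$.
\end{enumerate}
\end{lema}
\begin{proof}
It suffices to treat one cell, since the remaining cells and the map $F$ can be transported along $h$. We may assume that the attaching map and the restriction of $F$ to the cell are maps of simplicial sets $a:\partial D\to A$ and $c:D\to Z$ as above. Let $\widetilde A=M(a)\cup D'$, glued along $(\partial D)'$. The maps $\lambda:M(a)\to A$ and $\lambda:D'\to D$ define a homotopy equivalence $h:\widetilde A\to A\cup_a D$. We label $\widetilde A$ by $f_A\lambda$ and $c\lambda$. This gives (a), and (c) is immediate from the description of the simplices.

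For (b), let $q=\dim D$, which we may assume positive. The sphere $D'\cup w\,\partial D'$ is obtained from $\partial\Delta^{q+1}$ by stellar subdivisions, so it is the boundary of a polytope \cite{ES}. It has a shelling that begins with the facets containing $w$ (\cite{BM}, \cite[Corollary 8.13]{Zie}). The rest of the shelling adds exactly the interior simplices of $D'$. Each step is a sequence of elementary expansions, except for the last, which adds one $q$-simplex.
\end{proof}

\begin{defi}
A simplicial set $Z$ is \textit{$r$-conic} if, for every clique $Z$-complex $L$ with at most $r$ vertices, the orders and labels of $L$ extend to the cone $vL$, where $v$ is a new vertex.
\end{defi}

If $L$ is already a cone with apex $u$, the extension exists for any $Z$. We order each simplex $v\sigma$ by placing $v$ immediately after $u$ in $\sigma\cup\{u\}$, and we pull back the labels along the retraction $v\mapsto u$. For the other complexes we need an estimate. Below $\|\alpha\|$ denotes the maximum absolute value of a cochain $\alpha$.

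Part (a) of the next lemma is well known. Part (b) refines the diagonal dominance of the Laplacian which Lew used in \cite{Lew} to prove vanishing of real cohomology.

\begin{lema}\label{contraction}
Let $j\ge 1$ and let $L$ be a clique complex with at most $2j+1$ vertices.
\begin{enumerate}
\item[(a)] $H^j(L;\Gamma)=0$ for every abelian group $\Gamma$.
\item[(b)] If $L$ is not a cone, there are constants $\theta<1$ and $C$ such that every integral $j$-cocycle $\alpha$ is the coboundary of an integral cochain $\beta$ with $\|\beta\|\le\theta\|\alpha\|+C$.
\end{enumerate}
\end{lema}
\begin{proof}
(a) We use reduced cohomology and induction on the number of vertices, the case $j=0$ being trivial. If $L$ is not empty and not a cone, the link of any vertex $u$ has at most $2j-1$ vertices. Then the outer terms of the exact sequence $\widetilde H^{j-1}(\lk(u))\to \widetilde H^j(L)\to \widetilde H^j(L\smallsetminus u)$ vanish.

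(b) Let $\alpha\neq 0$ be a real $j$-cocycle and let $\beta$ be the real solution of $\delta\beta=\alpha$ of least Euclidean norm. We will show that $\|\beta\|<\|\alpha\|$. The cochain $\beta$ lies in the image of the adjoint $\delta^*$. So it vanishes on the maximal simplices of dimension $j-1$, and $\delta^*\beta=0$ in the augmented complex.

Choose an oriented $(j-1)$-simplex $\tau$ with $\beta(\tau)=\|\beta\|$. Its link has $d\ge 1$ vertices. Write $\tau^{t\to u}$ for the result of replacing the vertex $t\in\tau$ by $u\notin\tau$, in the same position. For $u\in\lk(\tau)$ and for $t\in\tau$ we have, respectively,
$$\beta(\tau)-\sum_{t\in\tau}\beta(\tau^{t\to u})=\alpha(u\tau),\qquad \beta(\tau)+\sum_{u\,:\,\tau^{t\to u}\in L}\beta(\tau^{t\to u})=0.$$
Let $W$ be the set of vertices $w\notin\tau$ which are adjacent to all the vertices of $\tau$ except for exactly one, $t(w)$. Adding the $d+j$ equations and using that $L$ is a clique complex, we obtain
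$$(d+j)\beta(\tau)=\sum_{u\in\lk(\tau)}\alpha(u\tau)-\sum_{w\in W}\beta(\tau^{t(w)\to w}).$$

Suppose $\|\beta\|\ge\|\alpha\|$. Then the last sum has at least $j$ non-zero terms. But $d+|W|\le j+1$. So $\lk(\tau)$ is a single vertex $u$, $|W|=j$, all the terms of the last sum are non-zero, and $V_L=\tau\cup\{u\}\cup W$. Since $L$ is not a cone, every vertex has a non-neighbour. Hence $t:W\to\tau$ is onto, thus bijective, and some $w\in W$ is not adjacent to $u$. The simplex $\tau^{t(w)\to w}$ is then maximal: $u$ and $t(w)$ are not adjacent to $w$, and any other $w'\in W$ is not adjacent to $t(w')$. Therefore $\beta$ vanishes on it, a contradiction.

The map $\alpha\mapsto\beta$ is linear, so by compactness $\|\beta\|\le\theta\|\alpha\|$ for some $\theta<1$. If $\alpha$ is integral, (a) provides an integral solution, which differs from $\beta$ by a real cocycle. The integral $(j-1)$-cocycles form a lattice of full rank in the real ones. So some integral solution is within a distance $C$ of $\beta$, with $C$ depending only on $L$.
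\end{proof}

\begin{lema}\label{fibre}
Let $j\ge n\ge 1$ and $m\ge 1$. Let $Z$ be a $(2n+1)$-conic simplicial set of finite type, and let $\Gamma$ be a cyclic group. Then the homotopy fibre of any map $Z\to K(\Gamma,j+1)$ receives an $m$-connected map from a $(2n+1)$-conic simplicial set of finite type.
\end{lema}
\begin{proof}
Represent the map by a normalized $(j+1)$-cocycle $\kappa$. The homotopy fibre is the simplicial set $E$ whose $p$-simplices are the pairs $(z,\alpha)$, with $z\in Z_p$, $\alpha\in C^j(\Delta^p;\Gamma)$ and $\delta\alpha=z^*\kappa$ \cite[\S\S 23--24]{May}. Thus an $E$-complex is a $Z$-complex $L$ with a $j$-cochain $\alpha$ such that $\delta\alpha=f_L^*\kappa$. If $\Gamma$ is finite, $E$ has finite type. If $\Gamma=\Z$, the condition $\|\alpha\|\le B$ defines a simplicial subset $E_B$ of finite type for each positive integer $B$. In this case $\|\kappa\|$ is finite, since $Z$ has finite type.

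\medskip
\textbf{Conicity.}
Let $(L,\alpha)$ be a clique $E$-complex with at most $2n+1$ vertices. Extend $f_L$ to $f:vL\to Z$. Define a $j$-cochain $\gamma$ on $vL$ by $\gamma(\sigma)=f^*\kappa(v\sigma)$ for $\sigma\in L$, and by zero on the simplices containing $v$. Then $\delta\gamma=f^*\kappa$, so $\alpha-\gamma|_L$ is a cocycle. By Lemma \ref{contraction} it equals $\delta\beta$ for some $\beta$, which we extend by zero to $vL$. Now $\alpha'=\gamma+\delta\beta$ extends $\alpha$ and satisfies $\delta\alpha'=f^*\kappa$. So $E$ is $(2n+1)$-conic, and we are done if $\Gamma$ is finite.

Let $\Gamma=\Z$ and suppose $\|\alpha\|\le B$. We may assume that $L$ is not a cone. Choosing $\beta$ as in Lemma \ref{contraction}(b), the new values are $\alpha'(v\tau)=\beta(\tau)$, and they are bounded by $\theta(B+\|\kappa\|)+C$. There are only finitely many underlying complexes $L$, so this is at most $B$ for all of them when $B$ is large. Then $E_B$ is $(2n+1)$-conic.

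\medskip
\textbf{Connectivity.}
Put $C_0=(j+1)(\|\kappa\|+1)$. We prove that $E_B\hookrightarrow E$ is $m$-connected if $B\ge (m+1)C_0$. Let $(T,\alpha)$ be an $E$-complex of dimension at most $m$. Let $\mu:M(T)\to T$ be the random simplicial retraction which sends each $b(\sigma)$ to a uniformly chosen vertex of $\sigma$, independently. On oriented chains, the formula
$$H_\mu[y_0,\ldots,y_p]=\sum_{i=0}^p(-1)^i[\lambda y_0,\ldots,\lambda y_i,\mu y_i,\ldots,\mu y_p],\qquad y_0<\ldots<y_p,$$
defines a chain homotopy from $\lambda$ to $\mu$ which vanishes on $T$. So $\mu^*\alpha-\lambda^*\alpha=\delta H_\mu^*\alpha+H_\mu^*\delta\alpha$. Let $\eta$ and $\overline\alpha$ be the expected values of $H_\mu^*\alpha$ and $\mu^*\alpha$, and define
$$\alpha'=\lambda^*\alpha+\delta\lfloor\eta\rfloor.$$
This integral cochain extends $\alpha$ and satisfies $\delta\alpha'=(f_T\lambda)^*\kappa$. Hence $(f_T\lambda,\alpha')$ extends the given map $T\to E$ to $M(T)$. Moreover $\|\alpha'-\overline\alpha\|\le C_0$.

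Let $\xi$ be a $j$-simplex of $M(T)$ not in $T$, with last vertex $b(\sigma)$. Then $\mu(\xi)\subseteq\sigma$. Since $j\ge 1$, with probability at least $1/(m+1)$ the vertex $b(\sigma)$ has the same image as another vertex of $\xi$, in which case $\mu^*\alpha(\xi)=0$. Therefore
\begin{equation}\label{shrink}
|\alpha'(\xi)|\le \frac{m}{m+1}\,\|\alpha|_\sigma\|+C_0.
\end{equation}

Now consider a map $(D^q,S^{q-1})\to(E,E_B)$ with $q\le m$. We may assume that it is a map of simplicial sets $(T,\partial T)\to(E,E_B)$, with cochain $\alpha$. Suppose $\|\alpha\|>B$. By (\ref{shrink}), the extension to $M(T)$ sends $M(\partial T)$ to $E_B$, and $\|\alpha'|_{T'}\|<\|\alpha\|$. The inclusions of $(T,\partial T)$ and $(T',\partial T')$ in $(M(T),M(\partial T))$ are homotopy equivalences of pairs, so we may replace $T$ by $T'$. The norm is an integer, so after finitely many steps the image lies in $E_B$.
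\end{proof}

\begin{prop}\label{labels}
Let $n,m\ge 1$ and let $X$ be a finite $(n-1)$-connected complex. There is a finite $(2n+1)$-conic simplicial set $Z$ and an $m$-connected map $X\to Z$.
\end{prop}
\begin{proof}
For $n=1$, order the vertices of $X$ and let $Z$ be the quotient of $X$ by a spanning tree. Every component of a clique $Z$-complex $L$ with at most three vertices is a cone, so the labels extend to the cone over each component. These extensions agree on $v$, because $Z$ has only one vertex.

For $n\ge 2$, let $k\ge\max\{m+1,\dim X,2n+1\}$ and let $P$ be the $k$-th Postnikov section of $X$. The space $X$ is simply connected and its homotopy groups are finitely generated, by Serre's theorem. So $P$ is obtained from a point by taking finitely many successive homotopy fibres of maps to spaces $K(\Gamma,j+1)$, with $\Gamma$ cyclic and $j\ge n$. The pullback of a $k$-connected map along a fibration is $k$-connected. Starting with $\Delta^0$ and applying Lemma \ref{fibre} at each stage, we get a $k$-connected map $Z\to P$ with $Z$ $(2n+1)$-conic and of finite type. Both properties survive if we replace $Z$ by its $k$-skeleton, which is finite. Since $\dim X\le k$, the map $X\to P$ lifts to $Z$ up to homotopy. The lift induces isomorphisms on $\pi_i$ for $i<k$.
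\end{proof}

\section{Finite conic complexes}\label{finite}

As explained in the introduction, the following proposition is a case of the pseudofiniteness theorem of \cite{Fra}. Digraphs like the one in the first step of the proof were constructed, for any girth, in \cite{AHL}.

\begin{prop}\label{model}
Let $Z$ be a non-empty simplicial set of finite type and let $R\ge 1$. There is a finite clique $Z$-complex $K$ with the following property. If $U\subseteq V_K$, $|U|\le R$, and $A$ is a clique $Z$-complex on $U\sqcup\{*\}$ with $A[U]=K[U]$, then there is a vertex $w\notin U$ such that $*\mapsto w$ defines an isomorphism of $Z$-complexes $A\to K[U\cup\{w\}]$.
\end{prop}
\begin{proof}
The vertices of $K$ will be binary words. Each word describes its own out-neighbours in a digraph by prescribing a few of their bits.

\medskip
\textbf{Colours.}
A \textit{colour} is a triple $(c,C_1,C_2)$, where $c$ is an element and $C_1,C_2$ are subsets of $\{1,\ldots,R^3+R^2+1\}$, with $|C_1|\le R$ and $|C_2|\le R^2$. We draw an arc $(c,C_1,C_2)\to(c',C_1',C_2')$ if
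$$c'\in C_1,\qquad C_1'\subseteq C_2,\qquad c\notin C_1'\cup C_2'.$$
Given at most $R$ colours, there is a colour with arcs to all of them: take $C_1$ and $C_2$ as small as possible and then choose $c$. There are no loops or directed $2$-cycles, by the first and third conditions. There is no directed $3$-cycle $x\to y\to z\to x$, for it would give $c(x)\in C_1(z)\subseteq C_2(y)$.

\medskip
\textbf{Words.}
A \textit{pattern} is a clique $Z$-complex on a set $\{0\}\cup I$, with $I\subseteq\{1,\ldots,R\}$, which is a cone with apex $0$. There are finitely many colours and patterns, so a pair formed by one of each can be encoded in $h\geq 1$ bits, for some $h$. Choose $\ell$ so large that
$$h+Rk(\ell+1)\le 2^\ell,\qquad\textrm{where } k=h+R+R^2(\ell+2).$$
We read a word $x\in\{0,1\}^{2^\ell}$ as a \textit{header} of $h$ bits, followed by $R$ \textit{blocks} of $k$ \textit{slots} each, and some unused bits. A slot has $\ell+1$ bits and encodes a condition of the form ``the bit in position $p$ is $\epsilon$''. Let $Q_a(x)$ be the set of words which satisfy all the conditions in the $a$-th block of $x$.

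Let $\Omega$ be the set of words $x$ whose header encodes a colour and a pattern $P(x)$, on a set $\{0\}\cup I(x)$, and for which the sets $Q_a(x)$, $a\in I(x)$, are pairwise disjoint. For $x,y\in\Omega$ we draw an arc $x\to y$ if there is an arc from the colour of $x$ to that of $y$, and $y\in Q_a(x)$ for some $a\in I(x)$. This $a$ is unique and we denote it by $\iota_x(y)$. We also put $\iota_x(x)=0$. There are no directed cycles of length at most $3$. So each clique of the underlying graph has a unique \textit{source}, that is, a vertex with arcs to all the others.

Let $N(x)$ consist of $x$ and its out-neighbours. We say that $x$ \textit{labels} a clique $\sigma\subseteq N(x)$ if $\iota_x$ maps $\sigma$ injectively onto a simplex of $P(x)$. In that case $x$ induces an order and a label on $\sigma$. We call $x$ \textit{coherent} if every clique $\sigma\subseteq N(x)$ is labelled both by $x$ and by the source of $\sigma$, with the same order and label. Let $K$ be the clique complex on the coherent words, each simplex being ordered and labelled by its source. Coherence gives the compatibility with faces, so $K$ is a $Z$-complex.

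\medskip
\textbf{The extension property.}
Let $U=\{u_1,\ldots,u_t\}$ and $A$ be as in the statement. We define a set of positions $\Pi_i$ for each $i$. It contains the positions of the header. For each pair $i\ne j$ we choose a position where $u_i$ and $u_j$ differ and put it in $\Pi_i$ and $\Pi_j$. Finally, for all $i,j,a$ with $u_j\notin Q_a(u_i)$, the case $i=j$ included, we choose a slot in the $a$-th block of $u_i$ whose condition fails for $u_j$. We put the $\ell+1$ positions of this slot in $\Pi_i$, and the position that the condition refers to in $\Pi_j$. Then $|\Pi_i|\le k$.

Let $Q_i$ be the set of words which agree with $u_i$ on $\Pi_i$. These sets are pairwise disjoint, and each can be described by a block, repeating conditions if necessary. If $y\in Q_i$, $y'\in Q_j$ and $u_j\notin Q_a(u_i)$, then $y'\notin Q_a(y)$ by construction. So for $y\in Q_i\cap\Omega$ and $y'\in Q_j\cap\Omega$,
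\begin{equation}\label{arcs}
y\to y' \quad\textrm{implies}\quad u_i\to u_j \ \textrm{ and } \ \iota_y(y')=\iota_{u_i}(u_j).
\end{equation}

Choose a word $w$ as follows. Its colour has arcs to the colours of all the $u_i$. Its pattern is $\st_A(*)$, with $*$ renamed $0$ and $u_i$ renamed $i$. Its blocks satisfy $Q_i(w)=Q_i$ for $i\in I(w)$. Then $w\in\Omega\smallsetminus U$, there is no arc $u_i\to w$, and $w\to u_i$ exactly when $u_i$ is adjacent to $*$ in $A$. It only remains to check that $w$ is coherent, since then $K[U\cup\{w\}]\cong A$.

Let $\sigma\subseteq N(w)\smallsetminus\{w\}$ be a clique. The map $y\mapsto u_{\iota_w(y)}$ preserves headers, and by (\ref{arcs}) it preserves arcs and their indices. So it is injective on $\sigma$, its image is a simplex $\overline\sigma$ of $K[U]$, and it takes the source of $\sigma$ to that of $\overline\sigma$. Therefore the source of $\sigma$ labels $\sigma$ exactly as $\overline\sigma$ is labelled in $K$. By the choice of $P(w)$, the word $w$ labels $\sigma$ in this same way. Finally, the cliques $\{w\}$ and $\sigma\cup\{w\}$ have source $w$, and $w$ labels them because $P(w)$ is a cone.
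\end{proof}

\begin{prop}\label{approx}
Let $r,m\ge 1$ and let $Z$ be a finite connected $r$-conic simplicial set. There is a finite $r$-conic clique complex $K$ and an $m$-connected map $Z\to K$.
\end{prop}
\begin{proof}
Call a clique $Z$-complex $A$ \textit{exact} if $f_A$ is a homotopy equivalence. By Lemma \ref{cells}, applied to the mapping cylinder of $f_A$, every clique $Z$-complex $A$ is a full subcomplex of an exact one. Up to isomorphism there are finitely many $A$ with at most $s$ vertices, so in that case the exact complex can be chosen with at most $g(s)$ vertices, for some increasing function $g$. Put $s_{-1}=g(0)$ and $s_p=g((p+1)s_{p-1}+1)$. Let $K$ be given by Proposition \ref{model} for $R=\max\{r,s_m\}$.

If $|U|\le r$, the labels of $K[U]$ extend to the cone over $K[U]$, and this cone is realized in $K$. So $K$ is $r$-conic.

If $g(|U|)\le R$, we can use the extension property one vertex at a time to find an exact full subcomplex of $K$ which contains $U$ and has at most $g(|U|)$ vertices. By induction on $p$ we can thus choose, for each $p$-simplex $\sigma$ of $K$ with $-1\le p\le m$, an exact full subcomplex $\Phi(\sigma)$ with at most $s_p$ vertices which contains $\sigma$ and $\Phi(\tau)$ for all $\tau\subsetneq\sigma$. Each inclusion $\Phi(\emptyset)\hookrightarrow\Phi(\sigma)$ is a homotopy equivalence, since both complexes are exact.

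Proceeding simplex by simplex, we now construct a homotopy from the inclusion of the $m$-skeleton of $K$ to a map into $\Phi(\emptyset)$, in which $\sigma$ moves inside $\Phi(\sigma)$ and a base vertex of $\Phi(\emptyset)$ stays fixed. Hence $\pi_i(\Phi(\emptyset))\to\pi_i(K)$ is onto for $i\le m$. It is injective for all $i$, because its composition with $f_K$ is an isomorphism. As $\Phi(\emptyset)\simeq Z$, we are done.
\end{proof}

So far we control the homotopy type only up to a given degree. The next result removes this restriction.

\begin{prop}\label{exact}
Let $r\ge 1$ and let $X$ be a finite connected complex. If there is an $(r+1)$-connected map from $X$ to a finite $r$-conic complex $K$, then $X$ is homotopy equivalent to a finite $r$-conic complex.
\end{prop}
\begin{proof}
The inclusion of the $r$-skeleton $K^r\hookrightarrow K$ lifts up to homotopy to an $r$-connected map $K^r\to X$. By cell trading in its mapping cylinder \cite[(7.3)]{Coh}, $X$ is homotopy equivalent to a space obtained from $K^r$ by attaching finitely many cells of dimension greater than $r$, and the inclusion $K^r\hookrightarrow K$ extends to this space. Order the vertices of $K$ and apply Lemma \ref{cells} with $Z=K$ and $A=K^r$. We obtain a finite simplicial complex $Y\simeq X$ and a simplicial map $g:Y\to K$ which is the identity on $K^r$. Moreover, $Y$ is built from $K^r$ by elementary expansions and additions of simplices of dimension greater than $r$.

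Perform only those expansions which add a pair $\sigma\subset\tau$ with $\dim\sigma\le r-1$, in their original order. This is possible, because the other proper faces of $\tau$ have dimension at most $r-1$ and are already present. The result is a subcomplex $C\leqslant Y$ of dimension at most $r$ which collapses to $K^r$ and contains the $(r-1)$-skeleton of $Y$. In particular the retraction $g:C\to K^r$ is a homotopy equivalence.

Let $J$ be a copy of $K^r$ disjoint from $Y$, and regard $g|_C$ as a map to $J$. Let $N$ be the complex of the sets $\sigma\cup\tau$, with $\sigma\in C$ and $\tau\in J$ possibly empty, such that $g(\sigma)\cup\tau\in J$. The retraction $\overline g:N\to J$ which extends $g|_C$ is contiguous to the identity of $N$. So $C\hookrightarrow N$ is a homotopy equivalence. Since $Y\cap N=C$, the complex $W=Y\cup N$ is homotopy equivalent to $Y$, and hence to $X$.

Let $U$ be a set of at most $r$ vertices of $W$. The simplices of $W[U]$ have dimension at most $r-1$, so $W[U]\leqslant N$. The complex $J$ is $r$-conic, since conicity depends only on the $r$-skeleton. Thus $\overline g(W[U])$ lies in the star of a vertex $v$ of $J$. By the definition of $N$, $W[U]$ lies in the star of $v$ as well. Therefore $W$ is $r$-conic.
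\end{proof}

\section{Homotopy types of ample complexes}\label{ample}

The last step adapts the probabilistic construction of ample complexes in \cite{EZFM}. The choices are restricted in such a way that the homotopy type does not depend on them.

\begin{prop}\label{toample}
Let $r\ge 1$. Every finite $r$-conic complex $K$ is homotopy equivalent to a finite $r$-ample complex.
\end{prop}
\begin{proof}
Let $q=r(r+1)+1$ and let $N$ be large. We take \textit{inner} vertices $(v,i)$ and \textit{outer} vertices $(v,F,t)$, where $v\in V_K$, $1\le i\le q$, $F$ is an $r$-subset of $\{1,\ldots,q\}$ and $1\le t\le N$. Let $\pi$ be the projection to the first coordinate. We say that $(v,F,t)$ \textit{sees} $(v',i)$ if $i\in F$. A set $S$ of vertices is \textit{eligible} if $2\le|S|\le r+1$ and each inner vertex of $S$ is seen by an outer vertex of $S$. Declare each eligible set \textit{forbidden} with probability $1/2$, independently. Let $A$ be the complex of those sets $S$ such that $\pi(S)\in K$, $S$ has at most $r+1$ outer vertices, and no subset of $S$ is forbidden.

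Let $A_0$ be the full subcomplex on the inner vertices. No subset of these is eligible, so $\pi:A_0\to K$ is a homotopy equivalence: its composition with the section $v\mapsto(v,1)$ is contiguous to the identity. Let $\sigma\in A$ be a simplex made of outer vertices. Choose $v\in\pi(\sigma)$ and an index $i$ such that no vertex of $\sigma$ sees $z=(v,i)$, which is possible as $q>r(r+1)$. For any set $\rho$ of inner vertices, no eligible subset of $\sigma\cup\rho\cup\{z\}$ contains $z$. Hence $\lk_A(\sigma)\cap A_0$ is a cone with apex $z$. Deleting these simplices $\sigma$ by decreasing dimension, we collapse $A$ to $A_0$. So $A\simeq K$ for every outcome.

Fix a set $U$ of at most $r$ vertices and a family $L$ of non-empty subsets of $U$. Choose $v\in V_K$ whose star contains $K[\pi(U)]$, and $F$ containing the indices of the inner vertices of $U$. For $x=(v,F,t)\notin U$, all the sets $S\cup\{x\}$ with $\emptyset\neq S\subseteq U$ are eligible. Consider the event that $S\cup\{x\}$ is forbidden exactly for $S\notin L$. If it occurs and $L$ is a subcomplex of $A[U]$, then $\lk_A(x)\cap A[U]=L$. These events have probability at least $2^{-2^r}$, and they are independent for different $t$. So none of them occurs with probability at most $(1-2^{-2^r})^{N-r}$. The number of pairs $(U,L)$ is bounded by a polynomial in $N$. Therefore $A$ is $r$-ample with positive probability when $N$ is large.
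\end{proof}

\begin{teo}\label{main}
Let $r\ge 1$ and let $X$ be a finite simplicial complex. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is $(\lfloor r/2\rfloor-1)$-connected.
\item[(ii)] $X$ is homotopy equivalent to a finite $r$-conic complex.
\item[(iii)] $X$ is homotopy equivalent to a finite $r$-ample complex.
\end{enumerate}
\end{teo}
\begin{proof}
Ample complexes are conic, so (ii) and (iii) are equivalent by Proposition \ref{toample}. Let $n=\lfloor r/2\rfloor$, so that $2n\le r\le 2n+1$. A $2n$-conic complex is $(n-1)$-connected, by \cite{Bar2} or by (\ref{Q}). Thus (ii) implies (i).

Assume (i). If $n=0$, then $X$ is non-empty and it is itself $1$-conic. If $n\ge 1$, Proposition \ref{labels} gives a $(2n+2)$-connected map from $X$ to a finite $(2n+1)$-conic simplicial set $Z$. Proposition \ref{approx} gives a $(2n+2)$-connected map from $Z$ to a finite $(2n+1)$-conic complex. By Proposition \ref{exact}, $X$ is homotopy equivalent to a finite $(2n+1)$-conic complex, which is in particular $r$-conic.
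\end{proof}

Applying the theorem to spheres and to presentation complexes, we obtain the answer to Farber's question.

\begin{coro}\label{groups}
For every $n\ge 0$ there is a finite $(2n+1)$-ample complex homotopy equivalent to $S^n$. Every finitely presented group is the fundamental group of a finite $3$-ample complex.
\end{coro}

\begin{thebibliography}{99}

\bibitem{AHL} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta, H. Wu. \textit{Large supports are required for well-supported Nash equilibria}. In: APPROX/RANDOM 2015.

\bibitem{Bar} J.A. Barmak. \textit{Connectivity of ample, conic and random simplicial complexes}. Int. Math. Res. Not. IMRN 2023, no. 8, pp. 6579-6597. Preprint version: arXiv:2103.03952.

\bibitem{Bar2} J.A. Barmak. \textit{On the connectivity of conic complexes}. Appendix to \cite{Far}.

\bibitem{BF} J.A. Barmak, M. Farber. \textit{Topology of medial regime random simplicial complexes}. arXiv:2608.07969, 2026.

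\bibitem{BM} H. Bruggesser, P. Mani. \textit{Shellable decompositions of cells and spheres}. Math. Scand. 29(1971), pp. 197-205.

\bibitem{Che} G. Cherlin. \textit{Combinatorial problems connected with finite homogeneity}. Contemp. Math. 131, AMS, 1992.

\bibitem{Chu} M. Chudnovsky. \textit{Systems of disjoint representatives}. M.Sc. thesis, Technion, Haifa.

\bibitem{Coh} M.M. Cohen. \textit{A course in simple-homotopy theory}. Graduate Texts in Mathematics 10, Springer, 1973.

\bibitem{EZFM} C. Even-Zohar, M. Farber, L. Mead. \textit{Ample simplicial complexes}. arXiv:2012.01483, 2020.

\bibitem{ES} G. Ewald, G.C. Shephard. \textit{Stellar subdivisions of boundary complexes of convex polytopes}. Math. Ann. 210(1974), pp. 7-16.

\bibitem{Far} M. Farber. \textit{Large simplicial complexes: universality, randomness, and ampleness}. arXiv:2301.07404, 2023.

\bibitem{Fra} \textit{Fra\"iss\'e limits of hereditary classes with free amalgamation are pseudofinite}. Preprint, arXiv:2612.25841, 2026.

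\bibitem{GJ} P.G. Goerss, J.F. Jardine. \textit{Simplicial homotopy theory}. Birkh\"auser, 1999.

\bibitem{Hat} A. Hatcher. \textit{Algebraic topology}. Cambridge University Press, 2002.

\bibitem{HV} A. Hatcher, K. Vogtmann. \textit{Tethers and homology stability for surfaces}. Algebr. Geom. Topol. 17(2017), pp. 1871-1916.

\bibitem{Kah} M. Kahle. \textit{Topology of random clique complexes}. Discrete Math. 309(2009), pp. 1658-1671.

\bibitem{Lew} A. Lew. \textit{Spectral gaps, missing faces and minimal degrees}. arXiv:1807.01551, 2018.

\bibitem{May} J.P. May. \textit{Simplicial objects in algebraic topology}. Van Nostrand, 1967.

\bibitem{Mes} R. Meshulam. \textit{Domination numbers and homology}. J. Combin. Theory Ser. A 102(2003), pp. 321-330.

\bibitem{ST} T. Szab\'o, G. Tardos. \textit{Extremal problems for transversals in graphs with bounded degree}. Combinatorica 26(2006), pp. 333-351.

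\bibitem{Zee} E.C. Zeeman. \textit{Relative simplicial approximation}. Proc. Cambridge Philos. Soc. 60(1964), pp. 39-43.

\bibitem{Zie} G.M. Ziegler. \textit{Lectures on polytopes}. Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}
\end{document}
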